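\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title[Higher-order R\'enyi entropy regions]{Higher-order R\'enyi entropy regions\\ are not semialgebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2013 Linden, Mosonyi and Winter determined, up to closure, the vectors which arise as the R\'enyi entropies of order $\alpha$ of the marginals of a multipartite quantum state, or of a probability distribution, when $0<\alpha<1$. For $\alpha>1$ there are additional, non-homogeneous, constraints, and the description of these entropy regions was left open. We show that no finite description of the usual kind exists. For every real $\alpha>1$ and six or more parties, neither the quantum nor the classical region is semialgebraic, or even definable in an o-minimal structure. The proof uses a system of equations in the Schatten norms of the marginals which forces a spectrum to contain a geometric progression. From a dimension-free stability theorem for this system we also deduce, for every rational $\alpha>1$, that the validity of polynomial inequalities between Tsallis entropies is undecidable for a fixed number of parties, even for probability distributions.

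\medskip\noindent
\emph{Mathematics Subject Classification (2020):}\quad 94A17; 81P45; 03C64; 03D35
\end{abstract}

\maketitle

\section{Introduction}

A striking theorem of Linden, Mosonyi and Winter~\cite{LMW} from 2013 says that, for $0<\alpha<1$, the R\'enyi entropies of order $\alpha$ of the marginals of a quantum state obey essentially no law apart from non-negativity: every non-negative vector is a limit of entropy vectors. For probability distributions the only further law is monotonicity. For $\alpha>1$ they proved that there are again no other \emph{homogeneous} inequalities. In this range, however, there are non-homogeneous ones, such as the subadditivity of the Tsallis entropy proved by Audenaert~\cite{Aud}, and the problem of describing the attainable entropy vectors remained open. Many further inequalities are known for $\alpha=2$, where the quantities involved are the purities of the marginals \cite{EHGS,MKESH,Rains}, and some of them are a standard tool for bounding quantum codes (see~\cite{AH} for recent work). The order $\alpha=0$ was studied in~\cite{CHLW}. In this paper we settle the problem for $\alpha>1$ in the negative, by showing that from six parties onwards no finite list of inequalities in elementary functions can be complete.

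Let $I$ be a set of $n$ \emph{parties}. A \emph{state} is a positive semidefinite operator $\rho$ of trace $1$ on
\begin{equation}\label{def:H}
\HH_I=\bigotimes_{p\in I}\HH_p,\quad\text{where each $\HH_p$ is a finite-dimensional Hilbert space.}
\end{equation}
No bound is placed on the dimensions. We call $\rho$ \emph{classical} if it is diagonal in a product of orthonormal bases of the $\HH_p$, so that it is the joint distribution of $n$ random variables. For $\varnothing\ne J\subseteq I$ let $\rho_J$ be the marginal on $J$. Throughout, $\alpha>1$ is a real number, $\|X\|=(\Tr|X|^\alpha)^{1/\alpha}$ is the Schatten $\alpha$-norm, and
\begin{equation}\label{def:NTS}
N_J:=\|\rho_J\|,\qquad T_J:=N_J^{\alpha}=\Tr\rho_J^\alpha,\qquad S_J:=\frac{\log T_J}{1-\alpha}.
\end{equation}
Thus $S_J$ is the R\'enyi entropy of $\rho_J$, and $(1-T_J)/(\alpha-1)$ is its Tsallis entropy.

In outline, our results are the following.
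\begin{enumerate}[(i)]
\item In Definition~\ref{def:shift} we give a system of equations in the norms $N_J$ of six parties, depending on a parameter $\lambda$. Theorem~\ref{t:shift} says that a certain ratio of two norms can take a positive value on a solution if and only if that value is one of $1,\lambda,\lambda^2,\dots$, and that this is stable under small errors, uniformly in the dimensions.
\item We deduce in Theorem~\ref{t:wild} that the R\'enyi entropy regions for $n\geq6$ are not definable in any o-minimal structure.
\item We prove in Theorem~\ref{t:undec} that, for rational $\alpha$ and $n\geq622$, no algorithm decides whether a polynomial inequality in the $T_J$ is valid.
\end{enumerate}
Each of these holds both for arbitrary states and for classical states.

\begin{definition}\label{def:regions}
The \emph{quantum R\'enyi region} is the set of vectors $(S_J)_{\varnothing\ne J\subseteq I}$ of all states on $n$ parties, and the \emph{classical R\'enyi region} is the corresponding set for classical states. We write $\QQ^n_\alpha$, respectively $\CC^n_\alpha$, for the closure in $[0,1]^{2^n-1}$ of the set of \emph{norm vectors} $N=(N_J)_{\varnothing\neq J\subseteq I}$ of all states, respectively all classical states. We keep the notation $T_J=N_J^\alpha$ for vectors in these closures.
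\end{definition}

Our equations involve two parties $A,B$, and four parties $R_0,R_1,C_0,C_1$ which we call \emph{flags}. The flags will mark the rows and columns of a $2\times2$ grid of sectors. Sets of parties are written by juxtaposition.

\begin{definition}\label{def:shift}
Let $I=\{A,B,R_0,R_1,C_0,C_1\}$ and $0\leq\lambda<1$. Consider the following equations, for $i=0,1$:
\begin{align}
&N_J=0\quad\text{whenever $J\supseteq R_0R_1$ or $J\supseteq C_0C_1$},\label{e:excl}\\
&N_{R_0}+N_{R_1}=1,\qquad N_{C_0}+N_{C_1}=1,\label{e:exh}\\
&N_{AC_1}=0,\qquad N_A=N_{AR_0}+N_{AR_1},\qquad N_{AR_1}=\lambda N_{AR_0},\label{e:A}\\
&N_B=2N_{BR_i},\label{e:B}\\
&N_{BR_iC_1}=N_{R_iC_1},\label{e:atom}\\
&T_{BR_i}=T_{AR_i}+T_{R_iC_1}.\label{e:orth}
\end{align}
The \emph{quantum shift conditions} consist of \eqref{e:excl}--\eqref{e:orth} together with
\begin{equation}\label{e:q}
N_{ABR_iC_0}=N_{R_iC_0}\qquad(i=0,1),
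\end{equation}
and the \emph{classical shift conditions} consist of \eqref{e:excl}--\eqref{e:orth} together with
\begin{equation}\label{e:c}
N_{AR_iC_0}=N_{ABR_iC_0},\qquad N_{BR_iC_0}=N_{ABR_iC_0}\qquad(i=0,1).
\end{equation}
The conditions hold \emph{with error $\delta$} if the two sides of each equation differ by at most $\delta$. We also set
\begin{equation}\label{def:ab}
a:=N_{R_1C_1},\qquad b:=N_{R_0C_1},\qquad \Gamma_\lambda(a):=\{0\}\cup\{a,\lambda a,\lambda^2a,\dots\}.
\end{equation}
\end{definition}

\begin{theorem}\label{t:shift}
Let $\alpha>1$. The following hold for $\QQ^6_\alpha$ with the quantum shift conditions, and for $\CC^6_\alpha$ with the classical shift conditions.
\begin{enumerate}[\rm(a)]
\item There are constants $C,c>0$, depending only on $\alpha$, such that every vector which satisfies the conditions with error $\delta\geq0$ has
\[
(1-\lambda)\,\dist\big(b,\Gamma_\lambda(a)\big)\leq C\delta^{c}.
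\]
\item Let $0<\lambda<1$ and $t>0$. Some vector satisfies the conditions exactly, with $a>0$ and $b=ta$, if and only if $t=\lambda^m$ for an integer $m\geq0$.
\end{enumerate}
\end{theorem}

Recall that an expansion of the real field is \emph{o-minimal} if each definable subset of $\mathbb{R}$ is a finite union of points and intervals. Semialgebraic sets are definable in such a structure. By Wilkie's theorem~\cite{Wil}, so is every set described by finitely many inequalities built from polynomials, real powers, exponentials and logarithms, even if quantified auxiliary variables are allowed. Our main result rules out all descriptions of this kind.

\begin{theorem}\label{t:wild}
Let $\alpha>1$ and $n\geq6$. Neither the quantum nor the classical R\'enyi region is definable in an o-minimal expansion of the real field. The same is true of their closures, and of $\QQ_\alpha^n$ and $\CC_\alpha^n$. In particular, none of these sets is semialgebraic.
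\end{theorem}

By contrast, the closures for $0<\alpha<1$ are polyhedral cones for every $n$, by~\cite{LMW}. One might still hope to be able to test any proposed inequality, but this too is impossible.

\begin{theorem}\label{t:undec}
Let $\alpha>1$ be rational and let $n\geq622$. There is no algorithm which decides, given a polynomial $P$ with integer coefficients in the $2^n-1$ quantities $T_J$, whether $P\geq0$ for all states on $n$ parties. The same is true for classical states. In both cases the invalid inequalities form a complete recursively enumerable set.
\end{theorem}

For comparison, the closure of the Shannon entropy region ($\alpha=1$) is a convex cone, which Mat\'u\v{s}~\cite{Mat} showed is not polyhedral for $n\geq4$, and conditional information inequalities are undecidable by work of Li~\cite{Li} and of K\"uhne and Yashfe~\cite{KY}. Those arguments rely on submodularity, which fails for $\alpha>1$.

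Three earlier ideas enter our proofs. States with one large eigenvalue and very many small ones, like our flags, were used in~\cite{LMW}. Matching a list of Schmidt coefficients with a multiple of itself is the device by which Coladangelo and Stark~\cite{CS} forced infinite dimension in a Bell scenario. The passage from an infinite discrete family of extremal points to undecidability, through a penalty term and Hilbert's tenth problem, follows the scheme of Hatami and Norine~\cite{HN} for graph densities.

We have not decided the following cases.

\begin{question}
\begin{enumerate}[(a)]
\item What is the least $n$ for which $\QQ_2^n$, or $\CC_2^n$, is not semialgebraic?
\item Is it decidable whether a given rational vector lies in $\QQ^n_2$, or in $\CC_2^n$?
\item Does the quantum part of Theorem~\ref{t:wild} hold for $\alpha=\infty$?
\end{enumerate}
\end{question}

\section{Properties of Schatten norms and their near-equalities}\label{s:norms}

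In Sections~\ref{s:norms}--\ref{s:nec} we fix $\delta$ with $0<\delta\leq1$. A quantity is \emph{small} if its absolute value is at most $C\delta^c$, for some $C,c>0$ depending only on $\alpha$. We write $x\approx y$ if $x-y$ is small, and $x\lesssim y$ if $x$ is at most $y$ plus a small quantity. For vectors in a Hilbert space $\approx$ refers to the Hilbert space norm, and for finite subsets of $\mathbb R$ it refers to the Hausdorff distance. When these symbols occur in the hypotheses of a lemma, the constants in the conclusion depend only on $\alpha$ and the constants in the hypotheses. They never depend on $\lambda$ or on a dimension.

For a Hermitian operator $X$, let $\spec(X)$ be the set of its eigenvalues together with $0$. Writing $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the trace and operator norms, we have
\begin{equation}\label{e:interp}
\|X\|_\infty\leq\|X\|\leq\|X\|_\infty^{1-1/\alpha}\|X\|_1^{1/\alpha}\leq\|X\|_1.
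\end{equation}
We use the following standard facts without comment. If $0\leq X\leq Y$ then $\|X\|\leq\|Y\|$. Compression to a subspace does not increase $\|\cdot\|$, and a partial trace does not increase $\|\cdot\|_1$. If $X,Y$ are Hermitian, then $\spec(X)$ and $\spec(Y)$ are at Hausdorff distance at most $\|X-Y\|_\infty$.

We also need a case of the Clarkson--McCarthy inequalities \cite{BCL,McC}. Put $\kappa:=\max\{\alpha,\alpha/(\alpha-1)\}$. Then
\begin{equation}\label{e:clarkson}
\Big\|\frac{X+Y}2\Big\|^\kappa+\Big\|\frac{X-Y}2\Big\|^\kappa\leq r^\kappa\qquad\text{whenever $\|X\|=\|Y\|=r$.}
\end{equation}

The first two lemmas show that proportionality and orthogonality can be detected from norms.

\begin{lemma}\label{l:prop}
Let $X,Y\geq0$ have trace at most $2$, let $0\leq\lambda\leq1$, and let $x\geq0$. Suppose that $\|X\|\lesssim x$, $\|Y\|\lesssim\lambda x$ and $(1+\lambda)x\lesssim\|X+Y\|$. Then $\|X\|\approx x$, $\|Y\|\approx\lambda x$ and $\|Y-\lambda X\|\approx0$.
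\end{lemma}

\begin{proof}
The first two assertions follow from $\|X+Y\|\leq\|X\|+\|Y\|$. Let $r:=\lambda\|X\|$, so that $\|Y\|\approx r$. Choose $Y'$ with $\|Y'\|=r$ and $\|Y-Y'\|\approx0$, namely a multiple of $Y$ if $Y\neq0$, and $\lambda X$ otherwise. Then
\[
2r=(1+\lambda)\|X\|-(1-\lambda)\|X\|\lesssim\|X+Y'\|-(1-\lambda)\|X\|\leq\|\lambda X+Y'\|\leq 2r.
\]
Since $r\leq2$, inequality \eqref{e:clarkson} for $\lambda X$ and $Y'$ gives $\|\lambda X-Y'\|\approx0$.
\end{proof}

\begin{lemma}\label{l:orth}
Let $X,Y\geq0$ have trace at most $1$. If $\|X+Y\|^\alpha\approx\|X\|^\alpha+\|Y\|^\alpha$, then $\spec(X+Y)\approx\spec(X)\cup\spec(Y)$.
\end{lemma}

\begin{proof}
Let $M:=\begin{pmatrix}X^{1/2}&Y^{1/2}\end{pmatrix}$ and $H:=M^*M$. Since $MM^*=X+Y$, the operators $H$ and $X+Y$ have the same non-zero eigenvalues, with multiplicities. The diagonal blocks of $H$ are $X$ and $Y$. Hence, for the unitary $U:=1\oplus(-1)$, the mean of $H$ and $UHU$ is $X\oplus Y$, and \eqref{e:clarkson} gives
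\[
\|H-X\oplus Y\|^\kappa\leq\|X+Y\|^\kappa-\big(\|X\|^\alpha+\|Y\|^\alpha\big)^{\kappa/\alpha}\approx0.
\]
Therefore $\spec(H)\approx\spec(X\oplus Y)$, as required.
\end{proof}

The next lemma transfers a spectrum from one party to another.

\begin{lemma}\label{l:link}
Let $Y\geq0$ be an operator on $\HH_A\otimes\HH_B$ of trace at most $1$, with marginals $Y_A$ and $Y_B$. Suppose that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\|Y-Y'\|_1\approx0$ for some $Y'\geq0$ of rank at most one;
\item $Y$ is diagonal in a product basis, and $\|Y_A\|\approx\|Y\|\approx\|Y_B\|$.
\end{enumerate}
Then $\|Y_A\|\approx\|Y_B\|$ and $\spec(Y_A)\approx\spec(Y_B)$.
\end{lemma}

\begin{proof}
(a) The two marginals of $Y'$ have the same non-zero eigenvalues, with multiplicities, and their trace distances from $Y_A$ and $Y_B$ are small.

(b) Arrange the diagonal entries of $Y$ as an array $(y_{kl})$, whose row sums and column sums are the eigenvalues of $Y_A$ and $Y_B$. Suppose that row $k$ has sum $x>0$ and largest entry $u$. For $0\leq s\leq1$ we have $1-s^{\alpha-1}\geq\min\{1,\alpha-1\}(1-s)$ and $1-s\geq(1-s)^\alpha$. Taking $s=u/x$, we obtain
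\[
x^\alpha-\sum_l y_{kl}^\alpha\geq x^\alpha-xu^{\alpha-1}\geq\min\{1,\alpha-1\}\,(x-u)^\alpha.
\]
The left sides, over all rows, are non-negative and sum to $\|Y_A\|^\alpha-\|Y\|^\alpha\approx0$. The same argument applies to columns. So there is a small $\varepsilon$ such that every row sum and column sum exceeds the largest entry of that row or column by at most $\varepsilon$.

If $u\leq\varepsilon$ then $x\leq2\varepsilon$. If $u>\varepsilon$, then $u$ must also be the largest entry of its column, so both $x$ and the sum of that column lie in $[u,u+\varepsilon]$. Thus each element of $\spec(Y_A)$ is within $2\varepsilon$ of $\spec(Y_B)$, and the converse holds by symmetry.
\end{proof}

\section{Preliminary results on dominant eigenvalues}\label{s:dom}

Let $\rho$ be a state, let $\Psi$ be a unit vector purifying it, and write $\ev{X}:=\Tr(\rho X)$. An operator on some of the parties is extended by the identity on the others, so operators on disjoint sets of parties commute.

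For each $J$, fix a rank one projector $\pi_J$ onto an eigenvector of $\rho_J$ for its largest eigenvalue. If $\rho$ is classical we take this eigenvector from the product basis. Let $P_J$ be the projector onto the span of this eigenvector and all eigenvectors with eigenvalue greater than $\delta^{1/4}$. Then $\pi_J\leq P_J$, and $P_J$ has rank at most $\delta^{-1/4}$.

\begin{lemma}\label{l:large}
\begin{enumerate}[\rm(a)]
\item If $J\cap K=\varnothing$ and $N_{J\cup K}\leq\delta$, then $\ev{P_JP_K}\leq\delta^{1/2}$.
\item For every $J$ we have $N_J\lesssim\ev{P_J}-(1-1/\alpha)\ev{P_J-\pi_J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The projector $P_J\otimes P_K$ has rank at most $\delta^{-1/2}$, and $\|\rho_{J\cup K}\|_\infty\leq\delta$.

(b) By \eqref{e:interp}, $\|(1-P_J)\rho_J\|\leq\delta^{(1-1/\alpha)/4}$. By \eqref{e:interp} and the weighted inequality of arithmetic and geometric means,
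\[
\|P_J\rho_J\|\leq\ev{\pi_J}^{1-1/\alpha}\ev{P_J}^{1/\alpha}\leq(1-1/\alpha)\ev{\pi_J}+\ev{P_J}/\alpha.
\]
Adding the two bounds gives (b).
\end{proof}

Suppose that the large eigenvalues of $\rho_J$ are confined to an event which the other parties can observe. Then $N_J$ is essentially at most the probability of that event. We now show that near-equality forces a single large eigenvalue.

\begin{lemma}\label{l:dom}
Let $e$ be a projector acting on parties outside $J$, such that $\ev{P_J(1-e)}\approx0$ and $\ev{e}\lesssim N_J$. Then
\[
\ev{e}\approx N_J,\qquad\ev{P_J-\pi_J}\approx0,\qquad\pi_J\Psi\approx e\Psi.
\]
In particular, $\|(1-\pi_J)\rho_J\|_\infty\approx0$.
\end{lemma}

\begin{proof}
We have $\ev{P_J}=\ev{P_Je}+\ev{P_J(1-e)}\lesssim\ev{e}$. So Lemma~\ref{l:large}(b) gives
\[
\ev{e}\lesssim N_J\lesssim\ev{P_J}-(1-1/\alpha)\ev{P_J-\pi_J}\lesssim\ev{e}-(1-1/\alpha)\ev{P_J-\pi_J}.
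\]
Hence $\ev{P_J-\pi_J}\approx0$ and $\ev{\pi_J}\approx\ev{P_J}\approx N_J\approx\ev{e}$. The squared length of $(\pi_J-e)\Psi$ equals $\ev{e}-\ev{\pi_J}+2\ev{\pi_J(1-e)}$, which is small since $\pi_J(1-e)\leq P_J(1-e)$. Finally, each eigenvalue of $(1-\pi_J)\rho_J$ is at most $\max\{\delta^{1/4},\ev{P_J-\pi_J}\}$.
\end{proof}

\section{Necessary conditions for the shift conditions to hold}\label{s:nec}

In this section we show that the shift conditions produce a finite set $\Sigma$ for which $\Sigma\cup\{b\}$ is close to $\lambda\Sigma\cup\{a\}$. One can then climb from $b$ to $a$ by repeatedly dividing by $\lambda$.

\begin{proof}[Proof of Theorem~\ref{t:shift}(a)]
The quantity $\dist(b,\Gamma_\lambda(a))$ is at most $1$, and it is $1$-Lipschitz in each of $a$ and $b$. It therefore suffices to treat the norm vector of a state $\rho$, with $0<\delta\leq1$. In the classical case $\rho$ is classical. We use the notation of Section~\ref{s:dom}, and for $i,j\in\{0,1\}$ we put $r_i:=\pi_{R_i}$ and $c_j:=\pi_{C_j}$. These four projectors commute.

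\smallskip\noindent
\emph{Claim 1. We have $(r_0+r_1)\Psi\approx\Psi\approx(c_0+c_1)\Psi$. Also $\|(1-\pi_F)\rho_F\|_\infty\approx0$ for each flag $F$.}

Let $e:=1-P_{R_{1-i}}$. By \eqref{e:excl} and Lemma~\ref{l:large}(a), $\ev{P_{R_i}(1-e)}\approx0$. By Lemma~\ref{l:large}(b) and \eqref{e:exh}, $\ev{e}\lesssim1-N_{R_{1-i}}\approx N_{R_i}$. So Lemma~\ref{l:dom} applies with $J=R_i$, for both values of $i$. It gives the second assertion for these flags, and also $r_0\Psi\approx(1-P_{R_1})\Psi\approx(1-r_1)\Psi$. The flags $C_0,C_1$ are treated in the same way. This proves Claim 1.

\smallskip
For an operator $f$ on the flags, let $\rho[f]$ be the operator on $\HH_A\otimes\HH_B$ obtained from $f\rho$ by tracing out the flags. By the Cauchy--Schwarz inequality, $\|\rho[f]\|_1$ is at most the length of $f\Psi$. If $f$ is a projector, then $\rho[f]$ is the marginal on $AB$ of the vector $f\Psi$. Define
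\[
Y_{ij}:=\rho[r_ic_j]\geq0,
\]
let $A_{ij}$ and $B_{ij}$ be the marginals of $Y_{ij}$ on $A$ and $B$, and put $Z_i:=B_{i0}+B_{i1}$. Claim 1 implies that
\begin{equation}\label{e:sectors}
\big\|\rho[r_i]-Y_{i0}-Y_{i1}\big\|_1\approx0\qquad\text{and}\qquad\Big\|\rho_{AB}-\sum_{i,j}Y_{ij}\Big\|_1\approx0.
\end{equation}

\smallskip\noindent
\emph{Claim 2. We have $\|A_{i0}\|\approx N_{AR_i}$ and $\|Z_i\|\approx N_{BR_i}$. Moreover $\|A_{10}-\lambda A_{00}\|\approx0$ and $\|Z_1-Z_0\|\approx0$.}

Since $r_i$ has rank one, the marginals of $\rho[r_i]$ on $A$ and on $B$ are compressions of $\rho_{AR_i}$ and $\rho_{BR_i}$. So \eqref{e:sectors} gives $\|A_{i0}\|\lesssim N_{AR_i}$ and $\|Z_i\|\lesssim N_{BR_i}$. Similarly $A_{i1}\leq\rho[c_1]_A$, which is a compression of $\rho_{AC_1}$, so $\|A_{i1}\|\leq\delta$ by \eqref{e:A}. Using \eqref{e:sectors} again, we find that
\[
N_A\approx\|A_{00}+A_{10}\|\qquad\text{and}\qquad N_B\approx\|Z_0+Z_1\|.
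\]
By \eqref{e:A}, Lemma~\ref{l:prop} applies to $A_{00},A_{10}$ with $x=N_{AR_0}$. By \eqref{e:B}, it applies to $Z_0,Z_1$ with $x=N_B/2$ and with $1$ in place of $\lambda$. This proves Claim 2.

\smallskip\noindent
\emph{Claim 3. Let $D$ be $B$ or $AB$, and suppose that $N_{DR_iC_j}\approx N_{R_iC_j}$. Then $\Tr Y_{ij}\approx N_{R_iC_j}$, and the marginal of $Y_{ij}$ on $D$ has small trace distance from a positive semidefinite operator of rank at most one.}

Let $J:=DR_iC_j$ and $e:=(1-r_{1-i})(1-c_{1-j})$, a projector acting outside $J$. By Claim 1, $e\Psi\approx r_ic_j\Psi$. Since $r_ic_j$ has rank one on $R_iC_j$, it follows that
\[
\ev{e}\approx\ev{r_ic_j}\leq N_{R_iC_j}\approx N_J.
\]
Also $1-e\leq P_{R_{1-i}}+P_{C_{1-j}}$, so $\ev{P_J(1-e)}\approx0$ by \eqref{e:excl} and Lemma~\ref{l:large}(a). Lemma~\ref{l:dom} now gives $\Tr Y_{ij}=\ev{r_ic_j}\approx N_{R_iC_j}$ and $r_ic_j\Psi\approx\pi_J\Psi$. Multiplying the last relation by $r_ic_j$, we obtain
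\[
r_ic_j\Psi\approx r_ic_j\pi_J\Psi.
\]
Since $\pi_J$ has rank one, $\pi_J\Psi$ is the tensor product of a vector on $J$ with a vector on the remaining systems. The rank one projector $r_ic_j$ maps the first factor to a vector on $D$ tensored with a vector on $R_iC_j$. Hence the marginal of $r_ic_j\pi_J\Psi$ on $D$ has rank at most one. The trace distance between the marginals of two vectors of length at most $1$ is at most twice the distance between the vectors, and Claim 3 follows.

\smallskip
In particular, by \eqref{e:atom},
\begin{equation}\label{e:ends}
\|B_{i1}\|\approx N_{R_iC_1}\qquad\text{and}\qquad\spec(B_{i1})\approx\{0,N_{R_iC_1}\}.
\end{equation}

\smallskip\noindent
\emph{Claim 4. We have $\|A_{i0}\|\approx\|B_{i0}\|$ and $\spec(A_{i0})\approx\spec(B_{i0})$.}

In the quantum case this follows from \eqref{e:q}, Claim 3 and Lemma~\ref{l:link}(a). In the classical case, let $D$ be $A$, $B$ or $AB$, and consider the probability distribution $\rho_{DR_iC_0}$. The entries at which both flags take the values selected by $r_i$ and $c_0$ form the marginal of $Y_{i0}$ on $D$. Every other entry is at most the probability of a non-selected value of $R_i$ or of $C_0$. These probabilities are uniformly small by Claim 1, so by \eqref{e:interp} the other entries together have small norm. Thus $N_{DR_iC_0}\approx\|(Y_{i0})_D\|$ for each $D$. Now \eqref{e:c} and Lemma~\ref{l:link}(b) give Claim 4.

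\smallskip
By Claims 2 and 4, \eqref{e:orth} and \eqref{e:ends},
\[
\|Z_i\|^\alpha\approx T_{BR_i}\approx T_{AR_i}+T_{R_iC_1}\approx\|B_{i0}\|^\alpha+\|B_{i1}\|^\alpha.
\]
So Lemma~\ref{l:orth}, Claim 4 and \eqref{e:ends} yield $\spec(Z_i)\approx\spec(A_{i0})\cup\{N_{R_iC_1}\}$. Put $\Sigma:=\spec(A_{00})\subseteq[0,1]$. By Claim 2, $\spec(A_{10})\approx\lambda\Sigma$ and $\spec(Z_0)\approx\spec(Z_1)$. Therefore
\begin{equation}\label{e:shiftset}
\Sigma\cup\{b\}\approx\lambda\Sigma\cup\{a\}.
\end{equation}

Let $\varepsilon$ be the Hausdorff distance between the two sides of \eqref{e:shiftset}, and put $x_0:=b$. Given $x_k\in\Sigma\cup\{b\}$, we stop if $|x_k-a|\leq\varepsilon$. Otherwise there is $x_{k+1}\in\Sigma$ with $|x_k-\lambda x_{k+1}|\leq\varepsilon$, and we continue. If the process stops at $x_m$, then
\[
|b-\lambda^ma|\leq\varepsilon(1+\lambda+\dots+\lambda^m)\leq\frac{\varepsilon}{1-\lambda}.
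\]
If it never stops, then $|b-\lambda^kx_k|\leq\varepsilon/(1-\lambda)$ for all $k$, and so $b\leq\varepsilon/(1-\lambda)$. In either case $(1-\lambda)\dist(b,\Gamma_\lambda(a))\leq\varepsilon$, which is small.
\end{proof}

\section{Two infinite families of examples}\label{s:ex}

We now show that every power of $\lambda$ occurs. In the classical examples, $B$ has a truncated geometric distribution on $\{0,\dots,m\}$ and the row index $i$ is an independent fair bit. We take $A=B-i$ when this lies in $\{0,\dots,m-1\}$, and the column index records whether it does. The quantum examples are coherent versions of these.

\begin{construction}\label{con:geo}
Let $0<\lambda<1$, and let $m\geq0$ and $L\geq1$ be integers. Define
\[
w_k:=\frac{\lambda^k}{2(1+\lambda+\dots+\lambda^m)}\quad(0\leq k\leq m),\qquad\text{so that}\quad\sum_{k=0}^mw_k=\frac12.
\]
Let $\HH_B$ have an orthonormal basis labelled $0,\dots,m$. Let $\HH_A$ have an orthonormal basis consisting of vectors labelled $0,\dots,m-1$ and $L$ further vectors. For each flag take an orthonormal basis consisting of a vector labelled $*$ and $L$ further vectors. On $A$ and on each flag, let $\omega$ be the uniform mixture of the $L$ further vectors. Put
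\[
\varphi_0:=\proj{*}\otimes\omega,\qquad\varphi_1:=\omega\otimes\proj{*},
\]
\[
Y_{01}:=w_m\,\omega\otimes\proj{m},\qquad Y_{11}:=w_0\,\omega\otimes\proj{0}.
\]
For $i=0,1$, define the operator $Y_{i0}$ on $AB$ by
\begin{align*}
Y_{i0}&:=\sum_{k=0}^{m-1}w_{k+i}\proj{k,k+i}&&\text{in the classical case,}\\
Y_{i0}&:=\proj{\psi_i},\quad\text{where}\quad|\psi_i\rangle:=\sum_{k=0}^{m-1}\sqrt{w_{k+i}}\,|k,k+i\rangle,&&\text{in the quantum case.}
\end{align*}
Finally, let
\[
\rho(\lambda,m,L):=\sum_{i,j\in\{0,1\}}Y_{ij}\otimes\varphi_i\otimes\varphi_j,
\]
where the three factors act on $AB$, $R_0R_1$ and $C_0C_1$, respectively.
\end{construction}

\begin{proposition}\label{p:geo}
The operator $\rho(\lambda,m,L)$ is a state, which is classical in the classical case. As $L\to\infty$, its norm vector converges to a vector which satisfies the corresponding shift conditions exactly, with $a=w_0$ and $b=\lambda^mw_0$.
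\end{proposition}

\begin{proof}
For each $i$ we have $\Tr Y_{i0}+\Tr Y_{i1}=1/2$, which gives the first assertion. Fix $J$. If the marginal on $J$ of one of the four summands has a factor $\omega$, then by \eqref{e:interp} its norm is at most $L^{1/\alpha-1}$, which tends to $0$. The sum of the other marginals does not depend on $L$, so $N_J$ converges to the norm of that sum. The summand $(i,j)$ is retained precisely when $J$ contains neither $R_{1-i}$ nor $C_{1-j}$, and $j=0$ if $A\in J$. In particular \eqref{e:excl} holds in the limit, and $N_{AC_1}=0$.

In both cases the marginal of $Y_{i0}$ on $A$ is $\lambda^i\operatorname{diag}(w_0,\dots,w_{m-1})$, and the marginal of $Y_{i0}+Y_{i1}$ on $B$ is $\operatorname{diag}(w_0,\dots,w_m)$. Let $\mu$ and $\nu$ be the $\ell_\alpha$-norms of $(w_0,\dots,w_{m-1})$ and $(w_0,\dots,w_m)$. The remaining limits that we need are then as in Table~\ref{tab:limits}.

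\begin{table}[ht]
\centering
\begin{tabular}{ll|ll}
\hline
$J$&$N_J$&$J$&$N_J$\\
\hline\hline
$R_i$&$1/2$&$B$&$2\nu$\\
$C_0$&$1-w_0-w_m$&$R_0C_1$, $BR_0C_1$&$w_m$\\
$C_1$&$w_0+w_m$&$R_1C_1$, $BR_1C_1$&$w_0$\\
$AR_i$&$\lambda^i\mu$&$R_iC_0$&$\Tr Y_{i0}$\\
$A$&$(1+\lambda)\mu$&$ABR_iC_0$ (quantum)&$\Tr Y_{i0}$\\
$BR_i$&$\nu$&$AR_iC_0$, $BR_iC_0$, $ABR_iC_0$ (classical)&$\lambda^i\mu$\\
\hline
\end{tabular}
\medskip
\caption{Limiting norms for Construction~\ref{con:geo}}
\label{tab:limits}
\end{table}

Equation \eqref{e:orth} holds since $\nu^\alpha=\mu^\alpha+w_m^\alpha=(\lambda\mu)^\alpha+w_0^\alpha$. The other equations, and the values of $a$ and $b$, can be read from the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:shift}(b)]
Necessity follows from part (a) with $\delta=0$, since $\Gamma_\lambda(a)$ is closed. Sufficiency is Proposition~\ref{p:geo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wild}]
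We treat the quantum sets; the argument for the classical sets is identical. Suppose that the R\'enyi region, its closure, or $\QQ^n_\alpha$ is definable in an o-minimal expansion of the real field. By a theorem of Speissegger~\cite{Spe}, such a structure remains o-minimal when the exponential function is added, so we may assume that $\exp$ is definable.

The set $\QQ_\alpha^n$ is the closure of the image of the R\'enyi region, and also of the image of its closure, under the coordinate change $N_J=\exp((1/\alpha-1)S_J)$. Hence $\QQ^n_\alpha$ is definable in every case. Since it is compact, and every state on six parties extends to $n$ parties, its projection to the coordinates of six chosen parties is $\QQ^6_\alpha$. So $\QQ^6_\alpha$ is definable, and so is the set of positive values of $b/a$ at those of its points which have $a>0$ and satisfy the shift conditions with $\lambda=1/2$. By Theorem~\ref{t:shift}(b), this set is $\{1,\frac12,\frac14,\dots\}$. It is not a finite union of points and intervals, a contradiction.
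\end{proof}

\section{Undecidability of polynomial inequalities}\label{s:undec}

Throughout this section $\alpha=u/v$, where $u>v$ are positive integers. We treat the two cases of Theorem~\ref{t:undec} together, so `state' and `shift conditions' refer to whichever case is under consideration. We use Matiyasevich's nine unknowns theorem, proved in~\cite{Jon}: for each recursively enumerable set $W$ of non-negative integers there is an integer polynomial $Q(y,x_1,\dots,x_9)$ such that $y\in W$ if and only if $Q(y,x_1,\dots,x_9)=0$ is soluble in non-negative integers.

\subsection{Setting up the penalty term}

We use $9\cdot(6+63)+1=622$ parties, and ignore any others. Let $\eta$ be the value of $T$ for the last party, and put $\lambda:=1-\eta$. For every state we have $0<\eta\leq1$.

The other parties form nine groups. Group $\ell$ consists of a copy of the six parties of Definition~\ref{def:shift}, together with one auxiliary party for each of the $63$ non-empty sets $J$ of these six. Let $z_J$ be the value of $T$ for the auxiliary party of $J$. Its purpose is to let us write $N_J$ as the polynomial $z_J^v$. In each shift condition for group $\ell$, replace $N_J$ by $z_J^v$ and $T_J$ by $z_J^u$, and square the difference of the two sides. Let $\Delta_\ell$ be the sum of these squares plus $\sum_J(z_J^u-T_J)^2$. Define
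\[
\Delta:=\sum_{\ell=1}^9\Delta_\ell,\qquad a_\ell:=z_{R_1C_1}^v,\qquad b_\ell:=z_{R_0C_1}^v,
\]
where $a_\ell$ and $b_\ell$ are formed in group $\ell$. These are all integer polynomials in the quantities $T$, and $0<a_\ell,b_\ell\leq1$ for every state.

\begin{lemma}\label{l:penalty}
There is a positive integer $K$, depending only on $\alpha$, such that
\[
\Big(\eta\,\dist\big(b_\ell,\Gamma_\lambda(a_\ell)\big)\Big)^K\leq K\Delta\qquad\text{for every state and every $\ell$.}
\]
\end{lemma}

\begin{proof}
Let $g:=\eta\dist(b_\ell,\Gamma_\lambda(a_\ell))$. Since $g\leq1$, we may assume that $\Delta\leq1$. For each $J$,
\[
|z_J^v-N_J|\leq v\,|z_J-T_J^{1/u}|\leq v\,|z_J^u-T_J|^{1/u}\leq v\,\Delta^{1/(2u)}.
\]
So the marginal on the six parties of group $\ell$ satisfies the shift conditions with error $(3v+1)\Delta^{1/(2u)}$, and its values $a,b$ are within $v\Delta^{1/(2u)}$ of $a_\ell,b_\ell$. By Theorem~\ref{t:shift}(a), $g\leq C'\Delta^{c'}$ for some $C',c'>0$ depending only on $\alpha$. Any integer $K\geq\max\{1/c',(C')^{1/c'}\}$ has the required property.
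\end{proof}

\subsection{The reduction}

\begin{construction}\label{con:P}
Let $Q\in\mathbb{Z}[x_1,\dots,x_9]$ have degree at most $d$, where $d\geq1$. Let $h$ be a positive integer which is at least the sum of the absolute values of its coefficients. Put
\[
M:=3000\,d\,8^{d-1}h,\qquad E:=\max\{2d,3K\},\qquad\theta:=a_1a_2\cdots a_9,\qquad x_\ell:=\frac{a_\ell-b_\ell}{a_\ell\,\eta},
\]
and define
\[
F:=18\,Q(x_1,\dots,x_9)^2+2\sum_{\ell=1}^9(a_\ell x_\ell)^2+\frac{M\eta}{\theta^{d+1}}-9,\qquad P_Q:=(\theta\eta)^EF+9K\Delta.
\]
\end{construction}

Since $E\geq2d$, all denominators cancel. So $P_Q$ is an integer polynomial in the quantities $T$, and for fixed $\alpha$ it can be computed from $Q$.

\begin{proposition}\label{p:red}
There is a state with $P_Q<0$ if and only if $Q$ has a zero in non-negative integers.
\end{proposition}

\begin{proof}
For an integer $m\geq0$ put $s_m:=1+\lambda+\dots+\lambda^{m-1}=(1-\lambda^m)/\eta$, and put $s_\infty:=1/\eta$.

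Suppose first that $Q(m_1,\dots,m_9)=0$ for non-negative integers $m_\ell$, and let $0<\eta<1$. On the six parties of group $\ell$ take the state $\rho(\lambda,m_\ell,L)$ of Construction~\ref{con:geo}. For a single classical party, $T$ takes every value in $(0,1]$. So we may give the last party the value $\eta$, and each auxiliary party the value $z_J=T_J^{1/u}$. Take the tensor product of all these states. By Proposition~\ref{p:geo}, as $L\to\infty$,
\[
\Delta\to0,\qquad a_\ell\to\frac1{2s_{m_\ell+1}},\qquad x_\ell\to s_{m_\ell}.
\]
Let $F_\eta$ be the corresponding limit of $F$. As $\eta\to0$ we have $s_m\to m$ for each $m$, and so
\[
F_\eta\to2\sum_{\ell=1}^9\Big(\frac{m_\ell}{2m_\ell+2}\Big)^2-9<0.
\]
Fix $\eta$ with $F_\eta<0$. Then $P_Q<0$ for all sufficiently large $L$.

Conversely, suppose that $P_Q<0$ for some state. Since $F\geq-9$ and $\Delta\geq0$, we have $F<0$ and $K\Delta<(\theta\eta)^{E}\leq(\theta\eta)^{3K}$. From $F<0$ and $a_\ell\geq\theta$ we obtain
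\begin{equation}\label{e:Fneg}
Q(x_1,\dots,x_9)^2<\frac12,\qquad|x_\ell|<\frac3\theta,\qquad\eta<\frac{9\theta^{d+1}}M\leq\frac\theta8.
\end{equation}

\smallskip\noindent
\emph{Claim. For each $\ell$ there is an integer $m_\ell$ with $0\leq m_\ell\leq8/\theta$ and $|x_\ell-m_\ell|\leq33\eta/\theta^2$.}

By Lemma~\ref{l:penalty}, $\dist(b_\ell,\Gamma_\lambda(a_\ell))<\theta^3\eta^2$. Dividing by $a_\ell\eta$, we find $m\in\{0,1,2,\dots\}\cup\{\infty\}$ such that $|x_\ell-s_m|\leq\eta$. By \eqref{e:Fneg}, $s_m\leq4/\theta$, and hence $\eta s_m\leq4\eta/\theta\leq1/2$. So $m$ is finite and $\lambda^m=1-\eta s_m\geq1/2$. It follows that $m\leq2s_m\leq8/\theta$, and that
\[
0\leq m-s_m\leq m(1-\lambda^m)\leq\frac{32\eta}{\theta^2}.
\]
This proves the Claim, with $m_\ell:=m$.

\smallskip
Both $(x_1,\dots,x_9)$ and $(m_1,\dots,m_9)$ lie in the cube $[-8/\theta,8/\theta]^9$. By the mean value theorem and \eqref{e:Fneg},
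\[
|Q(x_1,\dots,x_9)-Q(m_1,\dots,m_9)|\leq dh\Big(\frac8\theta\Big)^{d-1}\cdot\frac{33\eta}{\theta^2}<\frac{297}{3000}.
\]
Thus the integer $Q(m_1,\dots,m_9)$ has absolute value less than $1/\sqrt2+1/10<1$, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:undec}]
For fixed dimensions, each $T_J$ is a semialgebraic function of $\rho$ defined over $\mathbb{Q}$, so the existence of a state with $P<0$ is decidable by Tarski's theorem. Running through all dimensions shows that the invalid inequalities are recursively enumerable. By the nine unknowns theorem and Proposition~\ref{p:red}, every recursively enumerable set is many-one reducible to them.
\end{proof}

\begin{remark}
It follows that no computable function of $P$ bounds the dimensions of a smallest counterexample to an invalid inequality $P\geq0$.

For classical states and integer $\alpha$, the use of non-linear inequalities is essential. In that case $T_J$ is the probability that $\alpha$ independent samples agree on all the parties in $J$. Hence $(T_J)_J$ is a convex combination of the $2^n$ vectors $(\mathbf 1_{J\subseteq J'})_J$, where $J'\subseteq I$ is the set of parties on which the samples agree. Each of these vectors is a limit of attainable ones: make the parties in $J'$ constant, and the others independent and uniform on large sets. So the closed convex hull of the vectors $(T_J)_J$ is a simplex, and linear inequalities detect none of the complexity in Theorems~\ref{t:wild} and~\ref{t:undec}.
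\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} G. Angl\`es Munn\'e and F. Huber, SDP bounds on quantum codes: rational certificates, arXiv:2603.19901 (2026).

\bibitem{Aud} K. M. R. Audenaert, Subadditivity of $q$-entropies for $q>1$, \emph{J. Math. Phys.} \textbf{48} (2007), 083507.

\bibitem{BCL} K. Ball, E. A. Carlen and E. H. Lieb, Sharp uniform convexity and smoothness inequalities for trace norms, \emph{Invent. Math.} \textbf{115} (1994), 463--482.

\bibitem{CHLW} J. Cadney, M. Huber, N. Linden and A. Winter, Inequalities for the ranks of multipartite quantum states, \emph{Linear Algebra Appl.} \textbf{452} (2014), 153--171.

\bibitem{CS} A. Coladangelo and J. Stark, An inherently infinite-dimensional quantum correlation, \emph{Nat. Commun.} \textbf{11} (2020), 3335.

\bibitem{EHGS} C. Eltschka, F. Huber, O. G\"uhne and J. Siewert, Exponentially many entanglement and correlation constraints for multipartite quantum states, \emph{Phys. Rev. A} \textbf{98} (2018), 052317.

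\bibitem{HN} H. Hatami and S. Norine, Undecidability of linear inequalities in graph homomorphism densities, \emph{J. Amer. Math. Soc.} \textbf{24} (2011), 547--565.

\bibitem{Jon} J. P. Jones, Universal Diophantine equation, \emph{J. Symbolic Logic} \textbf{47} (1982), 549--571.

\bibitem{KY} L. K\"uhne and G. Yashfe, On entropic and almost multilinear representability of matroids, arXiv:2206.03465 (2022).

\bibitem{Li} C. T. Li, Undecidability of network coding, conditional information inequalities, and conditional independence implication, \emph{IEEE Trans. Inform. Theory} \textbf{69} (2023), 3493--3510.

\bibitem{LMW} N. Linden, M. Mosonyi and A. Winter, The structure of R\'enyi entropic inequalities, \emph{Proc. R. Soc. A} \textbf{469} (2013), 20120737.

\bibitem{Mat} F. Mat\'u\v{s}, Infinitely many information inequalities, in: \emph{Proc. IEEE International Symposium on Information Theory} (2007), 41--44.

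\bibitem{McC} C. A. McCarthy, $c_p$, \emph{Israel J. Math.} \textbf{5} (1967), 249--271.

\bibitem{MKESH} S. Morelli, C. Kl\"ockl, C. Eltschka, J. Siewert and M. Huber, Dimensionally sharp inequalities for the linear entropy, \emph{Linear Algebra Appl.} \textbf{584} (2020), 294--325.

\bibitem{Rains} E. M. Rains, Polynomial invariants of quantum codes, \emph{IEEE Trans. Inform. Theory} \textbf{46} (2000), 54--59.

\bibitem{Spe} P. Speissegger, The Pfaffian closure of an o-minimal structure, \emph{J. Reine Angew. Math.} \textbf{508} (1999), 189--211.

\bibitem{Wil} A. J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, \emph{J. Amer. Math. Soc.} \textbf{9} (1996), 1051--1094.

\end{thebibliography}

\end{document}
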